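\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}

\title{Uniform Approximation for All Times and All Rate Constants\\ by Elimination of Scarce Species in Balanced Reaction Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enzymes and reaction intermediates are usually present in small amounts, and they are routinely removed from kinetic models by the quasi-steady-state approximation. The standard justifications require these species to be fast, and give error bounds that depend on the rate constants. In this paper we determine when the small amount is a sufficient reason by itself. For a reversible mass-action network with a set of non-interacting species, we show that the error is at most a constant times the amount of the eliminated species, for all times and all detailed balanced rate constants, if and only if the cycles of a certain graph satisfy a simple condition. The only other restriction is that the initial and equilibrium concentrations of the retained species lie in a fixed compact set of positive vectors. For intermediate species in a complex balanced system, the constant is also independent of the number of intermediates, and the bound is sharp when mass is conserved. For such systems this answers two questions of Cappelletti and Wiuf on long term behaviour. We prove a bound of the same kind for the partial equilibrium approximation. The eliminated species may be the slowest in the network.
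\end{abstract}

\section{Introduction}

Reaction networks in chemistry and cell biology typically contain species that occur in small amounts, such as enzymes, their complexes, and radicals. Since the work of Bodenstein \cite{bodenstein} and of Briggs and Haldane \cite{briggs}, these species have been removed from models based on ordinary differential equations (ODEs) by setting their derivatives to zero. This is the quasi-steady-state (QSS) approximation. Two reasons are offered for it: the eliminated species are scarce, and they are fast.

The mathematical theory rests on the second reason. The rate constants are made to depend on a small parameter in a prescribed way, and the theorems of Tikhonov and Fenichel are applied \cite{tikhonov,fenichel,heineken,segel,goeke,flww}. The estimates hold on compact time intervals, or on the half line under a stability hypothesis \cite{hoppensteadt}, with constants that depend on the rate constants and on the chosen scaling. In applications, however, the rate constants span many orders of magnitude and are mostly unknown, whereas the amounts can often be measured.

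Cappelletti and Wiuf \cite{cw} allowed arbitrarily many time scales in the case of intermediate species, and proved convergence to the reduced system on compact time intervals. They showed by an example that convergence may fail as $t\to\infty$. They then asked which conditions exclude this, and whether such a failure is always caused by an instability.

The present paper gives error bounds that depend neither on time nor on the speeds of the reactions. As an illustration, consider the reversible Michaelis--Menten mechanism
\begin{equation}\label{eq:mm}
E+S\ \underset{\kappa_2}{\overset{\kappa_1}{\rightleftharpoons}}\ ES\ \underset{\kappa_4}{\overset{\kappa_3}{\rightleftharpoons}}\ E+P,
\end{equation}
as part of an arbitrary closed network in which $S$ and $P$ undergo further reactions. Our main result implies that replacing \eqref{eq:mm} by its QSS rate law causes an error of at most $KE_{\rm tot}$ at every time $t\ge0$, where $E_{\rm tot}$ is the amount of enzyme. The constant $K$ depends only on the network and on the range of the initial and equilibrium concentrations of the other species. It is the same whether the enzyme relaxes much faster or much more slowly than the rest of the network. If we add an inhibitor,
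\begin{equation}\label{eq:inh}
E+I\rightleftharpoons EI,
\end{equation}
then no such bound exists.

The difference between the two cases is graphical. In \eqref{eq:mm} the catalytic cycle visits every form of the enzyme, while after adding \eqref{eq:inh} it misses $EI$. Theorem \ref{thm:main} shows that this is the exact criterion for every set of non-interacting species in a reversible network. Theorem \ref{thm:int} treats the intermediates of \cite{cw} when the reduced system is complex balanced, and finds the exact order of the error if mass is conserved. Theorem \ref{thm:pe} treats the other classical reduction, the partial equilibrium approximation. To our knowledge, these are the first error bounds for general nonlinear networks that are uniform both in time and in the rate constants.

Section \ref{sec:def} fixes the terminology, and Section \ref{sec:red} describes the reduced system. In Section \ref{sec:bal} we state the stability estimate on which the three theorems rest. Section \ref{sec:res} contains the convergence results, and Section \ref{sec:disc} discusses their scope and related work. The longer proofs are collected in Section \ref{sec:proofs}.

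\section{Definitions and background}\label{sec:def}

We write $|v|$ for the Euclidean norm, $\|v\|$ for the sum of the absolute values of the entries, and $P_V$ for the orthogonal projection onto a subspace $V$. A \emph{box} is a set $[R^{-1},R]^n$ with $R>1$. Throughout, $\Gamma_0$ is a fixed box, as large as we please. The letters $K$, $k$ and $\eps_0$ denote positive constants, which may change from line to line and never depend on the rate constants or on time.

A \emph{mass-action system} consists of finitely many reactions $y_r\to y_r'$ between complexes in $\NN^n$, with rate constants $\kappa_r>0$, and the ODE
$$\dot x=\sum_r\kappa_rx^{y_r}(y'_r-y_r).$$
The number $\kappa_rx^{y_r}$ is the \emph{flux} of $r$. The system is \emph{complex balanced} at $x^*\in\RR^n_{>0}$ if, at $x^*$, the total flux into each complex equals the total flux out of it. It is \emph{detailed balanced} at $x^*$ if each reaction $r$ has a reverse $\bar r$ with the same flux at $x^*$. Closed chemical systems are detailed balanced, and weakly reversible networks of deficiency zero are complex balanced for all rate constants \cite{hj,feinberg}. We put
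$$\xi=\xi(x)=\ln x-\ln x^*.$$
For every subspace $V$ and every $x\in\RR^n_{>0}$ there is a unique positive point $x_V\in x+V$ with $\xi(x_V)\perp V$ \cite{hj}. By the implicit function theorem it depends smoothly on $(x,x^*)$.

Now consider a network with \emph{retained} species $X_1,\dots,X_n$ and further species $H_1,\dots,H_p$. The latter are \emph{non-interacting} \cite{fw12} if each complex contains at most one molecule of them in total. Every reaction can then be written as
$$y_r+H_{r^-}\to y_r'+H_{r^+},\qquad y_r,y_r'\in\NN^n,\quad r^-,r^+\in\{\star,1,\dots,p\},$$
where $H_\star$ stands for no species. Let $\G$ be the directed multigraph on $\{\star,1,\dots,p\}$ with an edge from $r^-$ to $r^+$ for each reaction $r$. With $q_r(x)=\kappa_rx^{y_r}$, $\gamma_r=y'_r-y_r$ and $h_\star=1$, the concentrations $x$ and $h=(h_1,\dots,h_p)\ge0$ satisfy
\begin{equation}\label{eq:full}
\dot x=\sum_rh_{r^-}q_r(x)\gamma_r,\qquad \dot h=hQ(x)+\beta(x).
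\end{equation}
Here $h$ is a row vector. The matrix $Q(x)$ is the generator of the Markov chain that jumps along the edge $r$ at rate $q_r(x)$, with the row and column of $\star$ deleted, and $\beta_a(x)$ is the total rate from $\star$ to $a$.

The connected component of $\star$ is called \emph{open}, and the other components \emph{closed}. A closed component $B$, such as the set of forms of an enzyme, has a conserved total $\Theta_B=\sum_{a\in B}h_a$. The following is assumed throughout. Its first part is automatic for reversible networks.

\begin{assumption}\label{ass:conn}
Each component of $\G$ is strongly connected, and $\Theta_B>0$ for each closed component $B$.
\end{assumption}

\begin{definition}[\cite{fw13,cw}]
The species $H_1,\dots,H_p$ are \emph{intermediates} if $\G$ is connected and each $H_a$ occurs in no complex other than $H_a$ itself.
\end{definition}

\section{The reduced reaction system}\label{sec:red}

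Let $\tau_a(x)$ be the sum, over the spanning trees of the component of $a$ that are directed towards $a$, of the product of the rates $q_r(x)$ on the tree. Put $Z=\tau_\star$ on the open component, and $Z=\Theta_B^{-1}\sum_{a\in B}\tau_a$ on a closed component $B$. By the matrix tree theorem, $\pi_a(x)=\tau_a(x)/Z(x)$ is the unique solution of $\dot h=0$ with the given totals \cite{king,fw12}. The \emph{reduced system} is
\begin{equation}\label{eq:red}
\dot z=f(z)=\sum_r\pi_{r^-}(z)q_r(z)\gamma_r,\qquad z(0)=x(0).
\end{equation}
Given a reference state $x^*\in\Gamma_0$, we measure the amount of the eliminated species by the \emph{load}
$$\eps=\|\pi(x^*)\|+\|h(0)\|.$$
If \eqref{eq:full} is detailed balanced at $(x^*,h^*)$, we may rescale $h^*$ on each closed component so that $h^*=\pi(x^*)$. The load is then the equilibrium amount plus the initial amount.

A \emph{cycle} of $\G$ is a simple directed cycle, possibly a loop. For a cycle $c$, let $q_c=\prod_{r\in c}q_r$ and $\gamma_c=\sum_{r\in c}\gamma_r$. Let $W_c$ be the sum of the products of the rates over all choices of one outgoing edge at each remaining vertex of the component, such that all paths lead to $c$. Adding the edge $r$ to a tree directed towards $r^-$ creates exactly one cycle. Hence $\tau_{r^-}q_r=\sum_{c\ni r}q_cW_c$, and we obtain Hill's formula \cite{hill}
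\begin{equation}\label{eq:hill}
f=\sum_cJ_c\gamma_c,\qquad J_c=q_cW_c/Z.
\end{equation}
We call $c$ \emph{productive} if $\gamma_c\ne0$. The following condition concerns only the network.

\begin{assumption}[Cycle condition]\label{ass:cyc}
Every productive cycle of $\G$ passes through $\star$ or through all vertices of its component.
\end{assumption}

Intermediates satisfy Assumption \ref{ass:cyc}, since $\gamma_r=0$ for every reaction between two of them. In this case, let $\varpi_a(y')$ be the probability that a molecule of $H_a$ leaves the set of intermediates as the complex $y'$. Then \eqref{eq:red} is the mass-action system in which each reaction $y\to H_a$ with rate constant $\kappa$ is replaced by the reactions $y\to y'$ with rate constants $\kappa\varpi_a(y')$. This is the reduced system of \cite{fw13,cw}.

\begin{example}[part 1]\label{ex:mm}
In \eqref{eq:mm}, eliminate $E$ and $ES$. They form a closed component, and both productive cycles visit both vertices. The reduced system converts $S$ into $P$ at the net rate
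$$E_{\rm tot}\,\frac{\kappa_1\kappa_3z_S-\kappa_2\kappa_4z_P}{\kappa_2+\kappa_3+\kappa_1z_S+\kappa_4z_P}.$$
If \eqref{eq:inh} is added and $EI$ is eliminated too, then Assumption \ref{ass:cyc} fails.
\end{example}

\begin{example}[part 1]\label{ex:trap}
For $\alpha>0$ and large $N$, consider the system
$$S\xrightarrow{1}H_1\xrightarrow{N}P\xrightarrow{1}S,\qquad H_1\xrightarrow{1}H_2\xrightarrow{N^{-\alpha}}P,$$
with $h(0)=0$. The reduced system is $S\rightleftharpoons P$ with unit rate constants. With $x^*=(1,1)$, the load is $(1+N^\alpha)/(N+1)$.
\end{example}

\section{Balanced systems}\label{sec:bal}

A function is \emph{subtraction-free of degree $d$} if it is a quotient of two non-zero polynomials with non-negative coefficients and degree at most $d$.

\begin{definition}
Let $\Y\subset\NN^n$ be finite. A vector field $f$ is \emph{balanced at $x^*$}, of \emph{type} $(\Y,N,d)$, if
\begin{equation}\label{eq:bal}
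f=\sum_{j=1}^Nw_jF_j,\qquad F_j(x)=\omega_j(x)\sum_ie^{y_i\cdot\xi}(y_{i+1}-y_i).
\end{equation}
Here $w_1\ge\dots\ge w_N\ge0$, each $\omega_j$ is subtraction-free of degree $d$ with $\omega_j(x^*)=1$, and $(y_i)$ is a cyclic sequence of at least two distinct elements of $\Y$, depending on $j$. We denote by $S_j$ the span of the differences $y_{i+1}-y_i$ in $F_j$.
\end{definition}

\begin{lemma}\label{lem:bal}
\begin{enumerate}
\item[(i)] The field of a mass-action system that is complex balanced at $x^*$ is balanced at $x^*$, of a type depending only on its complexes.
\item[(ii)] If \eqref{eq:full} is detailed balanced at $(x^*,h^*)$, then the reduced field \eqref{eq:red} is balanced at $x^*$, of a type depending only on the network.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the fluxes at $x^*$ form a circulation on the complexes. It is a non-negative combination of simple cycles, which gives \eqref{eq:bal} with $\omega_j=1$, as in \cite{hj}.

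In (ii), pair each productive cycle $c$ in \eqref{eq:hill} with its reverse $\bar c$. We have $W_{\bar c}=W_c$, and multiplying the detailed balance equations along $c$ gives $q_{\bar c}(x^*)=q_c(x^*)$. With $y=\sum_{r\in c}y_r$ and $y'=\sum_{r\in c}y'_r$, the pair contributes
$$q_c(x^*)\frac{W_c(x)}{Z(x)}\big(e^{y\cdot\xi}-e^{y'\cdot\xi}\big)(y'-y).$$
This is a term of \eqref{eq:bal}, for the cyclic sequence $(y,y')$.
\end{proof}

The next theorem says that a balanced system amplifies three kinds of error only by a bounded factor, however long the time interval and whatever the weights $w_j$.

\begin{theorem}\label{thm:stab}
Let $f$ be balanced at $x^*\in\Gamma$, where $\Gamma$ is a box, and let $z\colon[0,T]\to\Gamma$ solve $\dot z=f(z)$. Let $x\colon[0,T]\to\Gamma$ be continuous. Suppose that $x-m$ is absolutely continuous for some function $m$, and that
$$\frac{d}{dt}(x-m)=f(x)+\sum_jw_je_j(t)+g(t),\qquad e_j(t)\in S_j.$$
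Then, with $K$ depending only on $\Gamma$ and the type of $f$,
$$\sup_{[0,T]}|x-z|\le K\Big(|x(0)-z(0)|+\sup_{[0,T]}|m|+\max_j\sup_{[0,T]}|e_j|+\int_0^T|g|\,dt\Big).$$
\end{theorem}

\section{Convergence results}\label{sec:res}

In all statements, $x^*$ and $x(0)$ belong to $\Gamma_0$. The existence of the solutions on the stated time intervals is part of the conclusions.

\begin{theorem}\label{thm:main}
Consider a reversible network with a set of non-interacting species.
\begin{enumerate}
\item[(i)] If Assumption \ref{ass:cyc} holds, there are $K$ and $\eps_0$, depending only on the network and $\Gamma_0$, with the following property. For all rate constants that are detailed balanced at some $(x^*,h^*)$, and all $h(0)\geq0$ for which the load satisfies $\eps\le\eps_0$,
$$\sup_{t\ge0}|x(t)-z(t)|\le K\eps.$$
\item[(ii)] If Assumption \ref{ass:cyc} fails, there are $k>0$ and $x(0)\in\Gamma_0$ such that $\sup_{t\ge0}|x(t)-z(t)|\ge k$ for suitable $h(0)$ and suitable detailed balanced rate constants, with $x^*=(1,\dots,1)$ and arbitrarily small load.
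\end{enumerate}
\end{theorem}

For intermediates, reversibility is not needed, and their number and connections do not affect the constants.

\begin{theorem}\label{thm:int}
Let $H_1,\dots,H_p$ be intermediates, and let the reduced system be complex balanced at $x^*$.
\begin{enumerate}
\item[(i)] There are $K$ and $\eps_0$, depending only on the non-intermediate complexes and $\Gamma_0$, such that $\sup_{t\ge0}|x(t)-z(t)|\le K\eps$ whenever $\eps\le\eps_0$.
\item[(ii)] Suppose that $h(0)=0$, that the reduced system conserves $\theta\cdot z$ for some $\theta\in\RR^n_{>0}$, and that no intermediate reacts to the zero complex. Then, for every value of $\eps$,
$$\limsup_{t\to\infty}|x(t)-z(t)|\ge k\min\{1,\eps\},$$
where $k$ depends only on the data in (i) and on $\theta$.
\end{enumerate}
\end{theorem}

Without any balance, the cycle condition still gives a bound on the time scale of the reduced system. This covers irreversible enzymes and driven networks.

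\begin{proposition}\label{prop:gen}
Let Assumption \ref{ass:cyc} hold, with arbitrary rate constants, and let $J$ be the sum of $J_c(x^*)$ over the productive cycles. There are $K$ and $\eps_0$, depending only on the network and $\Gamma_0$, such that if $z(t)\in\Gamma_0$ on $[0,T]$ and $\eps e^{KJT}\le\eps_0$, then
$$\sup_{[0,T]}|x-z|\le K\eps e^{KJT}.$$
\end{proposition}

Finally, consider a mass-action system $\dot x=f(x)$ that is complex balanced at $x^*$. Suppose that each reaction is either \emph{fast}, with flux at least $\Lambda$ at $x^*$, or \emph{slow}, with flux at most $\lambda<\Lambda$ at $x^*$. Within each group the fluxes may be spread over any number of scales. Let $V$ be the span of the fast reaction vectors, and $f_{\rm slow}$ the field of the slow reactions. The \emph{partial equilibrium approximation} is defined by
\begin{equation}\label{eq:pe}
\xi(z)\perp V,\qquad \dot z-f_{\rm slow}(z)\in V,\qquad z(0)=x(0)_V.
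\end{equation}

\begin{theorem}\label{thm:pe}
There are $K$, $k$ and $\eps_0$, depending only on the complexes and $\Gamma_0$, such that if $\lambda/\Lambda\le\eps_0$, then the solution of \eqref{eq:pe} satisfies
$$|x(t)-z(t)|\le K\Big(\frac{\lambda}{\Lambda}+e^{-k\Lambda t}|x(0)-z(0)|\Big)\qquad\text{for all }t\ge0.$$
\end{theorem}

\setcounter{example}{0}
\begin{example}[part 2]
Theorem \ref{thm:main}(i) gives the bound claimed in the introduction. More generally, it applies to every closed network in which the forms of each enzyme make up a single cycle, as in ordered and ping-pong mechanisms. The enzymes may be saturated and may share substrates. Part (ii) applies to dead-end inhibition, to random-order binding, and to an enzyme that catalyses two reactions through different complexes.
\end{example}

\begin{example}[part 2]
By Theorem \ref{thm:int}, the largest error over $t\ge0$ is of exact order $\min\{1,N^{\alpha-1}\}$. For $\alpha<1$ it tends to zero, although $H_2$ is by far the slowest species. On compact time intervals $h_2/\pi_2(x)$ tends to zero, so the reduced system is accurate even though the QSS hypothesis is false.
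\end{example}

\section{Discussion}\label{sec:disc}

\subsection{Long term behaviour}

Consider a sequence of systems with intermediates that satisfy the hypotheses of Theorem \ref{thm:int}(ii), with fixed non-intermediate complexes and fixed $\theta$. By that theorem, the following are equivalent: the load tends to zero; the error tends to zero uniformly on $[0,\infty)$; the upper limit of the error as $t\to\infty$ tends to zero. For such systems this answers the question in \cite[Section 9.1]{cw} of which conditions ensure convergence in the long term.

The question of whether a failure requires an instability has a negative answer. Take $\alpha\ge1$ in Example \ref{ex:trap}. The probability that a molecule of $H_1$ is still an intermediate after a time $s>0$ is at most $e^{-(N+1)s}+1/(N+1)$, so the hypotheses of \cite{cw} hold. The reduced system is linear and globally exponentially stable in each compatibility class. Yet the long term error does not tend to zero.

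Neither of our two standing restrictions can simply be dropped. The counterexample in \cite{cw}, which has an unstable equilibrium and a vanishing load, shows that some hypothesis such as balance is needed. For the box $\Gamma_0$, consider $S+C\rightleftharpoons P+C$ together with fast reactions $C\rightleftharpoons H$ of equilibrium constant one. If the retained catalyst $C$ has concentration $\eps$, then $H$ halves the speed of the conversion, and the error is of order one. In particular, we do not treat retained species on different scales of abundance, which \cite{cw} allows on compact time intervals. We have also made no attempt to compute the constants.

\subsection{Some relationships to other approaches}

Gorban and Shahzad \cite{gorban} stress that the classical QSS hypothesis concerns small amounts. Theorem \ref{thm:main} identifies the sets of non-interacting species for which this hypothesis suffices. Feliu, Lax, Walcher and Wiuf \cite{flww} give graphical conditions for a different property, namely that a scaling of the rate constants leads to a Tikhonov--Fenichel reduction which agrees with the QSS reduction. Eilertsen, Schnell and Walcher \cite{esw} prove explicit estimates over the whole time course for the single irreversible Michaelis--Menten reaction. Convergence to partial equilibrium was proved in \cite{bothe,mielke} along a fixed scaling of the rate constants. Linear networks with many well separated constants are treated in \cite{radulescu}.

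Lemma \ref{lem:length} and Theorem \ref{thm:stab} are nonlinear relatives of two facts about products of projections onto finitely many subspaces: the orbits have finite length \cite{gunturk}, and they stay bounded when the subspaces are affine \cite{meshulam}. Lemma \ref{lem:trap} is the barrier argument of OpenAI \cite{openai}, in the presentation of Lv, Ni, Wang and He \cite{lv}. We only observe that it does not depend on the weights in \eqref{eq:bal}. It is used solely to confine solutions to a box.

\section{Proofs}\label{sec:proofs}

\subsection*{Preliminary results}

In this subsection $\Gamma$ is a box containing $x^*$, and constants depend on $\Gamma$ and on the type or the network. A polynomial $P$ of degree at most $d$ with non-negative coefficients satisfies $0\le x_i\partial_iP\le dP$. It follows that a subtraction-free function $\phi$ of degree $d$ satisfies, on $\Gamma$,
\begin{equation}\label{eq:sf}
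k\phi(x^*)\le\phi\le K\phi(x^*),\qquad |\nabla\phi|+|\nabla^2\phi|\le K\phi(x^*).
\end{equation}
For a balanced field we write
$$P_j=P_{S_j},\quad V_j=S_1+\dots+S_j,\quad V_0=\{0\},\quad \ell(x)=\sum_jw_j|P_j\xi|,\quad D(x)=\operatorname{diag}(1/x_i).$$
Only finitely many subspaces $S_j$ and $V_j$ can occur for a given type.

\begin{lemma}\label{lem:cyc}
On $\Gamma$, the field $F_j$ takes values in $S_j$, its first and second derivatives are bounded by $K$, and
$$|F_j|\le K|P_j\xi|,\qquad \xi\cdot F_j\le-k|P_j\xi|^2.$$
Its Jacobian is $a_jA_jD+M_j$, where $k\le a_j\le K$, the matrices $A_j$ and $M_j$ have range in $S_j$, and
$$|A_j|\le K,\qquad v\cdot A_jv\le-k|P_jv|^2\ \text{ for all }v,\qquad |M_j|\le K|P_j\xi|.$$
\end{lemma}

\begin{proof}
The bounds on the derivatives follow from \eqref{eq:sf}. Put $u_i=y_i\cdot\xi$. Then $|e^{u_i}-e^{u_1}|\le K|P_j\xi|$ and $\sum_i(y_{i+1}-y_i)=0$, which bounds $F_j$. Since the sequence is cyclic,
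$$\sum_ie^{u_i}(u_{i+1}-u_i)=-\sum_i\big(e^{u_{i+1}}-e^{u_i}-e^{u_i}(u_{i+1}-u_i)\big)\le-k\sum_i(u_{i+1}-u_i)^2\le-k|P_j\xi|^2.$$
For the Jacobian, take $a_j=\omega_je^{u_1}$ and $A_j=\sum_i(y_{i+1}-y_i)y_i^\top$. Then $v\cdot A_jv=-\frac12\sum_i(v\cdot(y_{i+1}-y_i))^2$. Each remaining term contains a factor $e^{u_i}-e^{u_1}$ or a factor $F_j$.
\end{proof}

\begin{lemma}\label{lem:trap}
There is a box $\Gamma_1$, depending only on $\Gamma_0$ and $\Y$, such that if $f$ is balanced at $x^*\in\Gamma_0$, then every solution of $\dot z=f(z)$ starting in $\Gamma_0$ stays in $\Gamma_1$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We use the following result of \cite{openai}, in the form of \cite[Proposition 3.5]{lv}. For every function $E\colon\RR^n\to(0,\infty)$ there are finitely many vectors $\zeta_l$ such that, for all large $R$, there are numbers $c_l$ with this property. If $x=(R^{-u_i})_i$ with $|u|_\infty\le1$, and $l$ minimises $\zeta_l\cdot x+c_l$, then $|u-\zeta_l|_\infty<E(\zeta_l)$. We call such an index $l$ active at $x$.

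Let $\mathcal D$ consist of the unit vectors and the differences of elements of $\Y$. Choose $E(\zeta)\le1/2$ so small that $|u-\zeta|_\infty<E(\zeta)$ implies $|(u-\zeta)\cdot v|\le|\zeta\cdot v|/2$ for all $v\in\mathcal D$ with $\zeta\cdot v\ne0$. Let $\alpha>0$ be a lower bound for the non-zero numbers $|\zeta_l\cdot v|/2$. Take $R$ so large that $\Gamma_1=[R^{-1},R]^n$ contains $\Gamma_0$, and $|v\cdot\ln x|<\alpha\ln R$ for $x\in\Gamma_0$ and $v\in\mathcal D$.

If $l$ is active at $x\in\Gamma_1$ and $\zeta_l\cdot v\ne0$, then $v\cdot\ln x$ has the sign opposite to $\zeta_l\cdot v$, and modulus at least $\alpha\ln R$. Hence $\zeta_l=0$ if $x\in\Gamma_0$. Moreover, for $x\in\Gamma_1$ and $y,y'\in\Y$,
\begin{equation}\label{eq:order}
\zeta_l\cdot y<\zeta_l\cdot y'\quad\text{implies}\quad y\cdot\xi>y'\cdot\xi.
\end{equation}
A cyclic sequence $(\zeta_l\cdot y_i)$ crosses almost every level $s$ equally often upwards and downwards. By \eqref{eq:order}, each upward step has a larger factor $e^{y_i\cdot\xi}$ than each downward step. Integrating over $s$ gives $\zeta_l\cdot F_j(x)\ge0$.

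Thus $\min_l(\zeta_l\cdot z+c_l)$ does not decrease while $z\in\Gamma_1$. An index with $\zeta_l=0$ is active at time zero, so it stays active. Then $|u|_\infty<1/2$, and $z$ cannot reach the boundary of $\Gamma_1$.
\end{proof}

\begin{lemma}\label{lem:length}
Let $f$ be balanced, and let $x\colon[0,T]\to\Gamma$ be absolutely continuous with $\dot x=f(x)+g$. Then
$$\int_0^T\big(\ell(x)+|\dot x|\big)\,dt\le K\Big(1+\int_0^T|g|\,dt\Big).$$
\end{lemma}

\begin{proof}
Let $\mathcal F(x)=\sum_ix_i(\xi_i-1)$, so that $\nabla\mathcal F=\xi$. For $V=V_j$ put $\rho_V(x)^2=\mathcal F(x)-\mathcal F(x_V)$. Since $x_V-x\in V$ and $\xi(x_V)\perp V$, we have
$$\nabla(\rho_V^2)=\xi(x)-\xi(x_V).$$
For $x\in\Gamma$, the points $x_V$ lie in a fixed box, on which $\mathcal F$ is smooth and uniformly convex. Hence $\rho_V$, $|x-x_V|$ and $|\nabla(\rho_V^2)|$ are comparable up to constant factors. They are also comparable to $|P_V\xi|$, because $P_V\xi=P_V(\xi-\xi(x_V))$ and $(x-x_V)\cdot\xi\ge k|x-x_V|^2$. In particular $\rho_V$ is Lipschitz on $\Gamma$.

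Write $\rho_j=\rho_{V_j}$. For $i\le j$ we have $\nabla(\rho_j^2)\cdot F_i=\xi\cdot F_i$ and $w_i\ge w_j$. Also $\sum_{i\le j}|P_i\xi|^2\ge k\rho_j^2$, and $|P_i\xi|\le K\rho_i$ for all $i$. Lemma \ref{lem:cyc} therefore gives, almost everywhere,
$$\dot\rho_j\le-kw_j\rho_j+K\sum_{i>j}w_i\rho_i+K|g|.$$
Integrating, and using downward induction from $j=N$, we get $\int w_j\rho_j\le K(1+\int|g|)$ for all $j$. Finally, $\ell\le K\sum_jw_j\rho_j$ and $|\dot x|\le K\ell+|g|$.
\end{proof}

The next two lemmas concern the system \eqref{eq:full} and do not require any balance.

\begin{lemma}\label{lem:corr}
Under Assumption \ref{ass:cyc}, there are vectors $\chi_a(x)\in\RR^n$ with $|\chi_a(x)|\le3p\max_r|\gamma_r|$, such that every solution of \eqref{eq:full} with $x>0$ satisfies
$$\dot x=f(x)-\sum_{a=1}^p\dot h_a\,\chi_a(x).$$
For intermediates, $\chi_a=\sum_{y'}\varpi_a(y')y'$, which does not depend on $x$.
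\end{lemma}

\begin{proof}
Fix $x$, and put $v=h-\pi(x)$ and $\psi_a=\sum_{r^-=a}q_r\gamma_r$. Then $\dot h=vQ$ and $\dot x-f(x)=\sum_av_a\psi_a$, and $v$ sums to zero on each closed component. It suffices to find bounded $\chi$ such that $(Q\chi)_a+\psi_a$ vanishes on the open component and is constant on each closed component.

Consider the Markov chain with the frozen rates $q_r(x)$. For $a\ne b$ in the same component, let $t_{ab}$ be the mean time to reach $b$ from $a$, and let $\varphi_{ab}$ be the mean of the sum of $\gamma_r$ over the jumps made until then. The path decomposes into a simple path and cycles that avoid $b$. If $b=\star$, or if the component is closed, these cycles are not productive, by Assumption \ref{ass:cyc}. In both cases $|\varphi_{ab}|\le p\max_r|\gamma_r|$.

On the open component take $\chi_a=\varphi_{a\star}$. Conditioning on the first jump gives $(Q\chi)_a=-\psi_a$. For intermediates, the sum of $\gamma_r$ along the path is the complex that is finally produced.

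On a closed component $B$, let $\bar\psi=\Theta_B^{-1}\sum_{a\in B}\pi_a\psi_a$. For $b\in B$, put $\chi^b_b=0$ and $\chi^b_a=\varphi_{ab}-t_{ab}\bar\psi$. Conditioning on the first jump gives $(Q\chi^b)_a=\bar\psi-\psi_a$ for $a\ne b$. This also holds for $a=b$, since both sides have mean zero under $\pi$. Two solutions of this equation differ by a constant, so $\chi^b_a+\chi^a_b=0$, that is,
$$(t_{ab}+t_{ba})\bar\psi=\varphi_{ab}+\varphi_{ba}.$$
Hence $|t_{ab}\bar\psi|\le2p\max_r|\gamma_r|$, and we take $\chi=\chi^b$ for any $b\in B$.
\end{proof}

\begin{lemma}\label{lem:var}
If a solution of \eqref{eq:full} has $x(t)\in\Gamma$ on $[0,T]$, then
$$\int_0^T\|\dot h\|\,dt\le K\eps\exp\Big(K\int_0^T|\dot x|\,dt\Big).$$
\end{lemma}

\begin{proof}
Let $G(s,x)=Q(x)e^{sQ(x)}$. We first show that, for $x\in\Gamma$,
\begin{equation}\label{eq:L1}
\int_0^\infty\big(|G(s,x)|+|\nabla_xG(s,x)|\big)\,ds\le K.
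\end{equation}
We use two classical results. The eigenvalues $\mu$ of the generator of a Markov chain on $m\ge2$ states satisfy $|\operatorname{Im}\mu|\le-\cot(\pi/m)\operatorname{Re}\mu$ \cite{dd}. If the Laplace transform $\hat u$ of a function $u$ is a strictly proper rational function of degree at most $m$, with all poles in the open left half plane, then
\begin{equation}\label{eq:peak}
\int_0^\infty|u|\,ds\le2m\sup_{\sigma\in\RR}|\hat u(i\sigma)|.
\end{equation}
Indeed, the integral is at most twice the sum of the Hankel singular values \cite{gcp}, and each of these is at most the supremum; see also \cite{boyd}.

The Laplace transform of $G$ is $\lambda(\lambda-Q)^{-1}-I$. Write the entries of $\lambda(\lambda-Q)^{-1}$ as $P_{ab}/\Delta$, with $\Delta=\det(\lambda-Q)$. By the all minors matrix tree theorem \cite{chaiken}, $P_{ab}$ and $\Delta$ are polynomials in $(\lambda,x)$ with non-negative coefficients and bounded degree. For $\lambda>0$ the matrix is substochastic, so $P_{ab}\le\Delta$. Consequently, at $\lambda=i\sigma$, the polynomials $P_{ab}$, $\Delta$ and their $x$-derivatives are bounded in modulus by $K\Delta(|\sigma|,x)$.

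The eigenvalues of $Q$ are eigenvalues of a generator on $p+1$ states, in which $\star$ is absorbing. So they satisfy $|i\sigma-\mu|\ge k(|\sigma|+|\mu|)$, and therefore $|\Delta(i\sigma,x)|\ge k\Delta(|\sigma|,x)$. Thus the transforms of the entries of $G$ and $\nabla_xG$ are bounded by $K$ on the imaginary axis, and in particular have no pole at zero. They are strictly proper of degree at most $2p$, and their poles are non-zero eigenvalues of $Q$. Now \eqref{eq:peak} gives \eqref{eq:L1}.

Define
$$U(v,x)=\int_0^\infty\|vG(s,x)\|\,ds.$$
By \eqref{eq:L1}, $U$ is a seminorm in $v$ with $U\le K\|v\|$, and it is Lipschitz in $x\in\Gamma$ with constant $K\|v\|$. Also, $\frac{d}{ds}U(ve^{sQ},x)=-\|vQ\|$ at $s=0$.

Take $v=h-\pi(x)$. It sums to zero on the closed components, so $ve^{sQ}\to0$ as $s\to\infty$, and $\|v\|\le U(v,x)$. Moreover $vQ=\dot h$ and, by \eqref{eq:sf}, $\|\dot v-vQ\|\le K\eps|\dot x|$. Hence, along the solution and almost everywhere,
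$$\dot U\le-\|\dot h\|+K(U+\eps)|\dot x|.$$
Initially $U\le K\eps$. We conclude by applying Gronwall's inequality to $U+\eps+\int_0^t\|\dot h\|$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:stab}}

Let $\eps>0$ be an upper bound for the bracket in the statement. Fix $t_1\le T$, and put
$$\Delta=\sup_{[0,t_1]}|x-z|,\qquad \eta=\eps+\Delta^2,\qquad \delta=x-m-z.$$
Below, $D$, $a_j$, $M_j$ and $\ell$ are evaluated at $z(t)$. By Lemmas \ref{lem:cyc} and \ref{lem:length}, $|\dot D|\le K\ell$ and $\int\ell\le K$. Expanding $F_j$ around $z$ gives, on $[0,t_1]$,
$$\dot\delta=\sum_jw_j\big(a_jA_jD\delta+\tilde e_j\big)+\tilde g,\qquad \tilde e_j\in S_j,\quad|\tilde e_j|\le K\eta,\quad|\tilde g|\le|g|+K\ell|\delta|.$$
Here $\tilde e_j$ collects $e_j$, the linear term in $m$ and the Taylor remainder, while $\tilde g=g+\sum_jw_jM_j\delta$.

Write $|v|_D^2=v\cdot Dv$, and let $s_j$ be the projection of $\delta$ onto $V_j$ that is orthogonal for this norm. With a large constant $C$ to be chosen, put $c_0=0$, $c_{j+1}=C(c_j+1)$, and
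$$L=\max_{0\le j\le N}L_j,\qquad L_j=|\delta-s_j|_D^2+c_j\eta^2.$$
These functions are absolutely continuous. At almost every time, for a maximising index $j$,
$$\dot L=\dot L_j=2\nu\cdot\dot\delta+(\delta-s_j)\cdot\dot D(\delta-s_j),\qquad\text{where }\nu=D(\delta-s_j)\perp V_j.$$
We claim that $C$ can be chosen so that
\begin{equation}\label{eq:claim}
\sum_iw_i\,\nu\cdot\big(a_iA_iD\delta+\tilde e_i\big)\le0.
\end{equation}
The terms with $i\le j$ vanish, so we may assume $j<N$. In the next two displays the constants do not depend on $C$.

From $L_j\ge L_0$ we get $|s_j|_D^2\le c_j\eta^2$. Since $D\delta=\nu+Ds_j$, Lemma \ref{lem:cyc} and Young's inequality give
$$\nu\cdot\big(a_iA_iD\delta+\tilde e_i\big)\le-k|P_i\nu|^2+K(c_j+1)\eta^2.$$
Next, $|s_{j+1}-s_j|_D^2=\nu\cdot(s_{j+1}-s_j)$, and $|P_{V_{j+1}}\nu|\le K|P_{j+1}\nu|$ because $\nu\perp V_j$. So $L_j\ge L_{j+1}$ gives
$$(C-1)(c_j+1)\eta^2\le(c_{j+1}-c_j)\eta^2\le|s_{j+1}-s_j|_D^2\le K|P_{j+1}\nu|^2.$$
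As $w_i\le w_{j+1}$ for $i>j$, the sum in \eqref{eq:claim} is at most $w_{j+1}\big(NK-k(C-1)\big)(c_j+1)\eta^2$. This proves the claim for large $C$.

Using \eqref{eq:claim} and $|\delta|_D^2\le L$, we obtain $\dot L\le K\ell L+K|g|\sqrt L$. Since $0<L(0)\le K\eta^2$, Gronwall's inequality for $\sqrt L$ gives $|\delta|\le K\eta$. Hence
$$\Delta\le K_1(\eps+\Delta^2),$$
with $K_1\ge1$ independent of $t_1$. The quantity $\Delta$ is continuous in $t_1$, and is at most $\eps$ for $t_1=0$. If $4K_1^2\eps<1$, it cannot take the value $2K_1\eps$, so $\Delta<2K_1\eps$ throughout. If $4K_1^2\eps\ge1$, the estimate follows from the boundedness of $\Gamma$. \qed

\medskip
From now on, $\Gamma_2$ is a box that contains $\Gamma_1$ in its interior.

\subsection*{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:gen}}

In Theorem \ref{thm:main}, the field $f$ is balanced by Lemma \ref{lem:bal}, and $z$ stays in $\Gamma_1$ by Lemma \ref{lem:trap}.

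\emph{Part (i).} By Lemma \ref{lem:corr}, $\dot x=f(x)+g$ with $|g|\le K\|\dot h\|$. Consider an interval $[0,T]$ on which $x\in\Gamma_2$ and $\int|g|\le1$. Lemma \ref{lem:length} gives $\int|\dot x|\le K$. Then Lemma \ref{lem:var} and Theorem \ref{thm:stab} give
$$\int_0^T\big(\|\dot h\|+|g|\big)\,dt\le K\eps,\qquad \sup_{[0,T]}|x-z|\le K\eps.$$
For small $\eps_0$ it follows that $h$ is bounded, that $x$ stays a fixed distance from the boundary of $\Gamma_2$, and that $\int|g|\le1/2$. By continuity, these bounds hold for all $T$.

\emph{Proposition \ref{prop:gen}.} Here let $\Gamma_2$ be any fixed box containing $\Gamma_0$ in its interior. By \eqref{eq:hill} and \eqref{eq:sf}, $f$ and its Jacobian are bounded by $KJ$ on $\Gamma_2$. As long as $x\in\Gamma_2$ and $\int|g|\le1$, we have $\int|\dot x|\le KJT+1$, so $\int|g|\le K\eps e^{KJT}$ by Lemmas \ref{lem:corr} and \ref{lem:var}. Gronwall's inequality and the same continuity argument finish the proof.

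\emph{Part (ii).} Let $c$ be a productive cycle that misses $\star$ and misses a vertex of its component. Fix $\eps_1>0$. Put $x^*=(1,\dots,1)$, $h_a^*=\eps_1/(2p)$ and $h^*_\star=1$. Let $\kappa_r=1/h^*_{r^-}$ on the edges of $c$ and their reverses, and $\kappa_r=\sigma/h^*_{r^-}$ on all other edges. For $\sigma>0$ the system is detailed balanced at $(x^*,h^*)$.

Take $h(0)=0$ on the open component. On each closed component, place the total of $h^*$ on a single vertex outside $c$. The load is at most $\eps_1$. For $\sigma=0$ the solution of \eqref{eq:full} is constant. So $x(t)\to x(0)$ uniformly on compact time intervals as $\sigma\to0$.

We show that $z$ moves. Let $I_r=\pi_{r^-}(z)q_r(z)$. The flow $(I_r)$ has zero net inflow at each vertex other than $\star$, and
$$\ln\frac{I_r}{I_{\bar r}}=\ln\frac{\pi_{r^-}}{h^*_{r^-}}-\ln\frac{\pi_{r^+}}{h^*_{r^+}}-\gamma_r\cdot\xi.$$
Therefore
$$\frac{d}{dt}\mathcal F(z)=\sum_rI_r\,\gamma_r\cdot\xi=-\frac12\sum_r(I_r-I_{\bar r})\ln\frac{I_r}{I_{\bar r}}.$$
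All terms of the last sum are non-negative. For $r\in c$ we have $I_r,I_{\bar r}\ge k$ on $\Gamma_1$, by \eqref{eq:sf}, and the logarithms add up to $-\gamma_c\cdot\xi$. Hence $\frac{d}{dt}\mathcal F(z)\le-k(\gamma_c\cdot\xi)^2$, with $k$ independent of $\eps_1$ and $\sigma$.

Choose $x(0)\in\Gamma_0$ with $\gamma_c\cdot\xi\ne0$, and a small ball around it on which $|\gamma_c\cdot\xi|$ is bounded below. Since $\mathcal F$ is bounded on $\Gamma_1$, the solution $z$ leaves this ball before a time independent of $\eps_1$ and $\sigma$. For small $\sigma$, the error is then at least half the radius of the ball. \qed

\subsection*{Proof of Theorem \ref{thm:int}}

By Lemmas \ref{lem:bal} and \ref{lem:trap}, $z$ stays in $\Gamma_1$. For intermediates, $Q$ and $\chi$ are constant. Lemma \ref{lem:corr} and \eqref{eq:full} give
\begin{equation}\label{eq:int}
\frac{d}{dt}\Big(x+\sum_ah_a\chi_a\Big)=f(x),\qquad h(t)=h(0)e^{tQ}+\int_0^t\beta(x(s))e^{(t-s)Q}\,ds.
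\end{equation}
The first identity holds for all $x\ge0$, by continuity. The matrix $e^{tQ}$ is substochastic, and $\int_0^\infty\beta(x^*)e^{sQ}ds=\pi(x^*)$. On $\Gamma_2$ we have $k\beta(x^*)\le\beta(x)\le K\beta(x^*)$ entrywise. Each $\chi_a$ is a convex combination of non-intermediate complexes. None of these bounds involves $p$.

For (i), as long as $x\in\Gamma_2$ we have $\|h\|\le K\eps$. Theorem \ref{thm:stab} with $m=-\sum_ah_a\chi_a$ gives $|x-z|\le K\eps$. For small $\eps_0$, the solution therefore never reaches the boundary of $\Gamma_2$.

For (ii), \eqref{eq:int} gives $\theta\cdot(z-x)=\sum_ah_a\,\theta\cdot\chi_a\ge\|h\|\min_i\theta_i$. In particular, the solution is bounded and exists for all times. Either $\limsup|x-z|$ is at least the distance from $\Gamma_1$ to the boundary of $\Gamma_2$, or $x(t)\in\Gamma_2$ for all large $t$. In the second case \eqref{eq:int} gives $\liminf\|h(t)\|\ge k\eps$, and so $\liminf|x-z|\ge k\eps$. \qed

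\subsection*{Proof of Theorem \ref{thm:pe}}

Write $f$ as in Lemma \ref{lem:bal}(i), and assume $\eps=\lambda/\Lambda<1/N$. The flux of a reaction at $x^*$ is the sum of the weights $w_j$ of the cycles through it. So a cycle with $w_j>\lambda$ consists of fast reactions, and each fast reaction lies on a cycle with $w_j\ge\Lambda/N$. Thus $S_j\subseteq V$ if $w_j>\lambda$, and $V$ is the sum of the $S_j$ with $w_j\ge\Lambda/N$. Consequently,
\begin{equation}\label{eq:split}
\text{every }v\in V\text{ with }|v|\le K\lambda\text{ equals }\sum_jw_je_j\text{ for some }e_j\in S_j\text{ with }|e_j|\le K\eps.
\end{equation}

Put $f_0=\sum_{w_j\le\lambda}w_jF_j$. Then $|f_0|\le K\lambda$ on boxes, and $f=f_0$ on the manifold $\{\xi\perp V\}$. Let $\Pi(z)$ be the projection along $V$ onto the tangent space of this manifold at $z$. Since $f-f_0$ and $f-f_{\rm slow}$ take values in $V$, equation \eqref{eq:pe} reads $\dot z=\Pi(z)f_0(z)$. Likewise, the curve $\tilde x(t)=x(t)_V$ satisfies $\dot{\tilde x}=\Pi(\tilde x)f_0(x)$.

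By Lemma \ref{lem:trap}, $x$ stays in a fixed box, and hence so does $\tilde x$. The same holds for the solution $u$ of $\dot u=f(u)$ with $u(0)=z(0)$, by that lemma applied to a larger initial box. The computation in Lemma \ref{lem:length} gives $\dot\rho_V\le-k\Lambda\rho_V+K\lambda$ along $x$, so
\begin{equation}\label{eq:layer}
|x(t)-\tilde x(t)|\le K\big(\eps+e^{-k\Lambda t}|x(0)-z(0)|\big).
\end{equation}

We compare both $z$ and $\tilde x$ with $u$. The vector $\dot z-f(z)=(\Pi(z)-I)f_0(z)$ is of the form \eqref{eq:split}. Theorem \ref{thm:stab} and the continuity argument used above show that $z$ exists for all times and $|z-u|\le K\eps$. Next,
$$\dot{\tilde x}-f(\tilde x)=(\Pi(\tilde x)-I)f_0(x)+\sum_{w_j\le\lambda}w_j\big(F_j(x)-F_j(\tilde x)\big).$$
The first term is of the form \eqref{eq:split}. By \eqref{eq:layer}, each $F_j(x)-F_j(\tilde x)$ is the sum of a vector in $S_j$ of norm at most $K\eps$ and a remainder of norm at most $Ke^{-k\Lambda t}$. We put the remainders into $g$, so that $\int|g|\le K\lambda/\Lambda$. Theorem \ref{thm:stab} gives $|\tilde x-u|\le K\eps$. Together with \eqref{eq:layer}, this completes the proof. \qed

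\end{document}
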